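# A short proof of the Venkataramanan–Pradhan region for the multiple-access channel with feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Venkataramanan–Pradhan inner bound for the two-user discrete memoryless multiple-access channel with noiseless feedback. The codewords are i.i.d. sequences of Shannon strategies, and the messages already known to both encoders select the current codebook. Every error bound then follows from the point-to-point threshold test. The proof also shows that the two penalty terms in the original theorem can be deleted and that its sum-rate bound can be relaxed.

## 1. The theorem and what is new

Let $W(y|x_1,x_2)$ be a memoryless channel with finite alphabets. Two encoders hold independent uniform messages, and both see all past outputs. A pair $(R_1,R_2)$ of nonnegative rates is *achievable* if, for every $\epsilon>0$ and all large $n$, some code of length $n$ has rates at least $R_1-\epsilon$ and $R_2-\epsilon$ and average error probability at most $\epsilon$. Logarithms are to base 2, and $x^+=\max(x,0)$.

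Fix a distribution on finite sets of the form
$$P=P_U\,P_{AB}\,P_{X_1|UA}\,P_{X_2|UB}\,W,$$
and write $S=(U,A,B,Y)$. Fix also kernels $Q_1(a|\tilde s,\tilde x_1)$ and $Q_2(b|\tilde s,\tilde x_2)$. Give $(\tilde S,\tilde X_1,\tilde X_2,S,X_1,X_2)$ the law
$$
P(\tilde s,\tilde x_1,\tilde x_2)\,Q_1(a|\tilde s,\tilde x_1)\,Q_2(b|\tilde s,\tilde x_2)\,P(u)\,P(x_1|u,a)\,P(x_2|u,b)\,W(y|x_1,x_2). \tag{1}
$$
The choice $(P,Q_1,Q_2)$ is *consistent* if $(A,B)$ has law $P_{AB}$ under (1). Put
$$
I_1=I(X_1;Y|X_2BU\tilde S\tilde X_2),\qquad
I_2=I(X_2;Y|X_1AU\tilde S\tilde X_1),\qquad
I_0=I(X_1X_2;Y|\tilde S),
$$
and let $J=I(U;Y|\tilde U\tilde Y)$.

**Theorem A** (Venkataramanan and Pradhan [1, Theorem 1]). *For every consistent choice, $(R_1,R_2)$ is achievable if*
$$
\begin{aligned}
R_1&\le I_1-\big(I(A;X_2|YBU\tilde S\tilde X_2)-J\big)^+,\\
R_2&\le I_2-\big(I(B;X_1|YAU\tilde S\tilde X_1)-J\big)^+,\\
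R_1+R_2&\le I(X_1X_2;Y|U\tilde S)+J.
\end{aligned}
$$

We prove the following stronger statement.

**Theorem B.** *For every consistent choice, $(R_1,R_2)$ is achievable if*
$$R_1\le I_1,\qquad R_2\le I_2,\qquad R_1+R_2\le I_0.$$

*Theorem B implies Theorem A.* The subtracted terms in Theorem A are nonnegative. Since $U$ is independent of $\tilde S$,
$$J=I(U;Y\tilde U\tilde Y)\le I(U;Y\tilde S)=I(U;Y|\tilde S).$$
Hence $I(X_1X_2;Y|U\tilde S)+J\le I(UX_1X_2;Y|\tilde S)=I_0$. ∎

### Previous work

Gaarder and Wolf [2] showed that feedback can enlarge the capacity region. The Cover–Leung region [3] is the case of constant $A$ and $B$. Bross and Lapidoth [4] extended it in a different way, and Kramer [5] gave a multi-letter capacity formula. The consistency condition has a precursor in Han's scheme for the two-way channel [6].

The simplest proof of Theorem A that I know in the literature is the original one [1, Section V]. Belhadj Amor [7] extends that scheme to rate-limited feedback and keeps its list decoding. The general coding theorem of Lee and Chung [8] recovers the Cover–Leung region, but I know of no shorter derivation of Theorem A from it or from [5].

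### What is new

The contributions are Theorem B and its proof, which removes most of the machinery of [1].

| | Proof in [1] | This proof |
|---|---|---|
| Codewords | Five families, four generated conditionally on other sequences | Three independent i.i.d. families |
| Receiver | Builds lists, decodes $U$, resolves the lists, reconstructs $A$ and $B$ | Compares codewords with the output at the end |
| Encoders | Decode each other and simulate the receiver | Decode each other |
| Error analysis | Conditional typicality, block-dependent tolerances, a three-case list-size bound | One threshold lemma and a union bound |
| Constraints | Five, then rewritten | Three, in final form |

The ingredients are known. Coding with functions as letters is due to Shannon [9], as is the threshold test [10]. Sorting wrong messages by their first wrong block is the standard analysis of tree codes (see [11]). Kosut, Langberg and Effros [12] index codebooks by the encoders' whole common message history in a model with switched feedback. Lemma 3 uses the usual lower bound on the entropy of a hidden Markov process [13, Section 4.5].

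The proof below assumes only basic properties of entropy and the weak law of large numbers.

## 2. The threshold test

Fix $\delta>0$. Bold letters denote sequences of length $N$. Let $(C,O)$ be finite-valued random variables with law $p$. Say that $\mathbf c$ *matches* $\mathbf o$ if
$$p^N(\mathbf c,\mathbf o)>2^{N(I(C;O)-\delta)}\,p^N(\mathbf c)\,p^N(\mathbf o).$$

**Lemma 1.**

(a) *If $(\mathbf C,\mathbf O)$ consists of $N$ independent copies of $(C,O)$, then $\mathbf C$ matches $\mathbf O$ with probability tending to 1 as $N\to\infty$.*

(b) *If $\mathbf C$ and $\mathbf O$ have the same marginal laws as in (a) but are independent, they match with probability at most $2^{-N(I(C;O)-\delta)}$.*

*Proof.* Part (a) is the weak law of large numbers for $\log\frac{p(C,O)}{p(C)p(O)}$. For (b), sum the inequality $p^N(\mathbf c)p^N(\mathbf o)<2^{-N(I(C;O)-\delta)}p^N(\mathbf c,\mathbf o)$ over all matching pairs. ∎

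## 3. A stationary process driven by independent inputs

A *random table* for a kernel $q(\cdot|z)$ is a random function $f$ with independent entries $f(z)\sim q(\cdot|z)$. Take the following objects, all mutually independent:

- an initial pair $(A_1,B_1)\sim P_{AB}$;
- for each time $t\ge1$, a letter $U_t\sim P_U$ and random tables $F_{1t},F_{2t},G_{1t},G_{2t},\Phi_t$ for the kernels $P_{X_1|UA},P_{X_2|UB},Q_1,Q_2,W$, respectively.

Define recursively
$$
\begin{aligned}
X_{1t}&=F_{1t}(U_t,A_t), & X_{2t}&=F_{2t}(U_t,B_t),\\
Y_t&=\Phi_t(X_{1t},X_{2t}), & S_t&=(U_t,A_t,B_t,Y_t),\\
A_{t+1}&=G_{1t}(S_t,X_{1t}),\quad & B_{t+1}&=G_{2t}(S_t,X_{2t}).
\end{aligned}\tag{2}
$$
Each table is read once and is independent of everything computed before it. So each variable is generated by its prescribed kernel. By consistency and induction, $(A_t,B_t)\sim P_{AB}$ for all $t$. The process is therefore stationary, and any two consecutive steps have the law (1).

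Call $V_{it}=(F_{it},G_{it})$ the *strategy* of user $i$ at time $t$. It takes finitely many values. Put
$$
\begin{aligned}
\Omega_t&=(U_t,V_{1t},V_{2t}),\\
O_{1t}&=(S_t,X_{1t},U_{t+1},A_{t+1},X_{1,t+1},Y_{t+1}),\\
O_{2t}&=(S_t,X_{2t},U_{t+1},B_{t+1},X_{2,t+1},Y_{t+1}).
\end{aligned}
$$
Encoder $i$ will use the observation $O_{it}$ to identify the other user's strategy.

**Lemma 2.** $I(V_{1t};O_{2t})=I_1$ *and* $I(V_{2t};O_{1t})=I_2$.

*Proof.* By symmetry it suffices to prove the first identity. Drop the time index, marking time $t$ with a tilde and leaving time $t+1$ unmarked. Let
$$Z=(U,A,B,X_2),\qquad K=(\tilde S,\tilde X_2,U,B,X_2).$$
The observation $O_{2t}$ consists of the four groups $\tilde Z$, $\tilde Y$, $(U,B,X_2)$ and $Y$, of which the first three make up $K$. The chain rule gives four terms.

1. $I(\tilde V_1;\tilde Z)=0$, because $\tilde Z$ is computed without $\tilde V_1$.

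2. $I(\tilde V_1;\tilde Y|\tilde Z)=H(Y|Z)-H(Y|X_1X_2)$. Indeed, $(\tilde V_1,\tilde Z)$ determines $(\tilde X_1,\tilde X_2)$ and is independent of $\tilde\Phi$. Stationarity removes the tildes.

3. $I(\tilde V_1;UBX_2|\tilde Z\tilde Y)=0$. Indeed, $(U,B,X_2)$ is a function of $(\tilde Z,\tilde Y)$ and $(\tilde G_2,U,F_2)$, and the latter triple is independent of $(\tilde V_1,\tilde Z,\tilde Y)$.

4. $I(\tilde V_1;Y|K)=H(Y|K)-H(Y|Z)$. Indeed, $(\tilde V_1,K)$ determines $A=\tilde G_1(\tilde S,\tilde F_1(\tilde U,\tilde A))$, and hence $Z$. Moreover, $Y$ is a function of $Z$ and $(F_1,\Phi)$, and the latter pair is independent of $(\tilde V_1,K)$.

The two occurrences of $H(Y|Z)$ cancel, leaving $H(Y|K)-H(Y|X_1X_2)=I(X_1;Y|K)=I_1$. ∎

For a set $D$ of times, write $Y_D=(Y_t)_{t\in D}$, and write $Y^k=(Y_1,\dots,Y_k)$. We use the same notation for $\Omega$.

**Lemma 3.** *If $D$ consists of $k$ consecutive times, then $I(\Omega_D;Y_D)\ge kI_0-H(AB)$.*

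*Proof.* By stationarity, take $D=\{1,\dots,k\}$. By (2), the tuple $(A_1,B_1,\Omega^k,Y^{t-1})$ determines $(X_{1t},X_{2t})$ for $t\le k$. Hence
$$
H(Y^k|\Omega^k)\le H(A_1B_1)+\sum_{t=1}^k H(Y_t|A_1B_1\Omega^kY^{t-1})\le H(AB)+kH(Y|X_1X_2).
$$
For $t\ge2$, the past $Y^{t-2}$ is conditionally independent of $(S_{t-1},Y_t)$ given $(A_{t-1},B_{t-1})$. Since $S_{t-1}$ contains both this pair and $Y_{t-1}$,
$$H(Y_t|Y^{t-1})\ge H(Y_t|S_{t-1}Y^{t-2})=H(Y|\tilde S).$$
Also $H(Y_1)\ge H(Y|\tilde S)$, so $H(Y^k)\ge kH(Y|\tilde S)$. Subtract the first bound and use $I_0=H(Y|\tilde S)-H(Y|X_1X_2)$. ∎

## 4. Proof of Theorem B

The pair $(0,0)$ is trivially achievable, so assume $\max(R_1,R_2)>0$. Then $I_0>0$. Fix an integer $L\ge1$ and a number $\delta$ with $0<2\delta\le\max(R_1,R_2)$. Set
$$T=L+2+\lceil H(AB)/I_0\rceil,\qquad M_i=\big\lfloor 2^{N(R_i-2\delta)^+}\big\rfloor .$$
The rate constraints give
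$$M_i-1\le 2^{N(I_i-2\delta)}\quad(i=1,2),\qquad M_1M_2\le 2^{N(I_0-2\delta)}. \tag{3}$$

The code has $T$ blocks of length $N$. User $i$ has a message $(m_{i1},\dots,m_{iL})\in\{1,\dots,M_i\}^L$. For $t>L$, set $m_{it}=1$. Write $m$ for the two messages together, and
$$m^t=\big((m_{1s},m_{2s}):1\le s\le t\big)$$
for their history through block $t$. The history is empty when $t\le0$.

### Codebooks

For each block $t\le T$ and each possible value $h$ of $m^{t-2}$, draw a codebook $\mathcal C_t(h)$ containing

- one word $\mathbf U$;
- $M_1$ words $\mathbf V_1(1),\dots,\mathbf V_1(M_1)$;
- $M_2$ words $\mathbf V_2(1),\dots,\mathbf V_2(M_2)$.

All letters of all words are independent, with the laws of $U_t$, $V_{1t}$ and $V_{2t}$, respectively. Independently, draw $(\mathbf A_1,\mathbf B_1)\sim P_{AB}^N$ as part of the code.

In block $t$, a message $m$ *selects* the triple
$$\boldsymbol\Omega_t(m)=\big(\mathbf U,\mathbf V_1(m_{1t}),\mathbf V_2(m_{2t})\big)\quad\text{from }\mathcal C_t(m^{t-2}).$$

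Represent the channel noise by an independent random table for $W$ at each channel use. The *ideal run* for $m$ applies (2) in each of the $N$ coordinates, using $(\mathbf A_1,\mathbf B_1)$, the selected words and these noise tables. It involves no decoding. For fixed $m$, the construction gives:

> $(*)$ The ideal run consists of $N$ independent copies of the process of Section 3, up to time $T$. The words not selected by $m$ are jointly independent of it.

### Encoders

We describe encoder 2; encoder 1 is symmetric. Suppose that the transmission has so far followed the ideal run, and that encoder 2 knows $m^{t-2}$ at the start of block $t$. This holds trivially for $t=1$.

Encoder 2 then knows the selected words $\mathbf U_s$ and $\mathbf V_{2s}$ for $s\le t$, and $\mathbf V_{1s}$ for $s\le t-2$. From (2) and the fed-back outputs, it computes $\mathbf S_s$ for $s\le t-1$, and $\mathbf B_s$ and $\mathbf X_{2s}$ for $s\le t$. It transmits $\mathbf X_{2t}$.

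After receiving $\mathbf Y_t$, if $1\le t-1\le L$, it knows all of $\mathbf O_{2,t-1}$. It estimates $m_{1,t-1}$ as the unique $j$ for which the word $\mathbf V_1(j)$ of $\mathcal C_{t-1}(m^{t-3})$ matches $\mathbf O_{2,t-1}$. For other $t$ there is nothing to decode. If the estimate is correct, encoder 2 now knows $m^{t-1}$.

The actual encoder performs these operations with its estimates in place of the other user's indices. It uses the estimate 1 whenever there is no unique match.

### Receiver

For $1\le t\le L$, let $D_t=\{t+2,\dots,T\}$. By Lemma 3 and the choice of $T$,
$$I(\Omega_{D_t};Y_{D_t})\ge (L-t+1)I_0. \tag{4}$$
A candidate $m'$ *passes test $t$* if $\boldsymbol\Omega_{D_t}(m')$ matches $\mathbf Y_{D_t}$. Both are viewed as sequences of length $N$, whose $j$th letter collects the $j$th coordinates of the blocks in $D_t$. The receiver outputs the unique candidate that passes all $L$ tests, or an arbitrary message if there is no unique one.

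### Error probability

Fix $m$. For $1\le t\le L$, consider the following bad events, all defined **in the ideal run**.

**(i) A correct match fails.** That is, $\mathbf V_{1t}$ does not match $\mathbf O_{2t}$, or $\mathbf V_{2t}$ does not match $\mathbf O_{1t}$, or $m$ fails test $t$. By $(*)$ and Lemma 1(a), the probability of this event does not depend on $m$ and tends to 0.

**(ii) An unselected word of user $i$ in $\mathcal C_t(m^{t-2})$ matches the other encoder's observation $\mathbf O_{3-i,t}$.** By $(*)$, Lemma 1(b), Lemma 2 and (3), the probability for each $i\in\{1,2\}$ is at most
$$(M_i-1)\,2^{-N(I_i-\delta)}\le 2^{-N\delta}.$$

**(iii) Some $m'$ that first differs from $m$ in block $t$ passes test $t$.** Put $k=L-t+1\ge1$. There are at most $(M_1M_2)^k$ such candidates. For every $s\in D_t$, the histories $(m')^{s-2}$ and $m^{s-2}$ differ. So all words of $\boldsymbol\Omega_{D_t}(m')$ come from codebooks that $m$ does not use. They have the law of $N$ independent copies of $\Omega_{D_t}$, and by $(*)$ they are independent of $\mathbf Y_{D_t}$. By Lemma 1(b), (3) and (4), the probability is at most
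$$2^{Nk(I_0-2\delta)}\,2^{-N(kI_0-\delta)}\le 2^{-N\delta}.$$

Now run the actual system with the same code and the same noise tables, and suppose that no bad event occurs. By induction on the block, all the encoders' estimates are correct and the actual run equals the ideal run. The message $m$ then passes every test, and every other candidate fails at least one. Thus, uniformly in $m$,
$$\Pr(\text{error})\le o(1)+3L\,2^{-N\delta}\longrightarrow 0\qquad(N\to\infty).$$
Averaging over $m$, some deterministic code has average error probability at most this bound.

For a total length $n$, take $N=\lfloor n/T\rfloor$ and ignore the leftover channel uses. The rate of user $i$ is
$$\frac Ln\log M_i\longrightarrow\frac LT\,(R_i-2\delta)^+ .$$
Since $T-L$ depends on neither $L$ nor $\delta$, this limit exceeds $R_i-\epsilon$ when $L$ is large and $\delta$ is small. This proves Theorem B, including its boundary points, and hence Theorem A. ∎

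## 5. Remarks

**Why the penalty terms disappear.** In [1], a single $U$-word must resolve the receiver's list for one block. The penalty terms come from list entries in which only one user's message is wrong. Here a wrong index of either user changes the entire codebook two blocks later and in every block after that. All wrong messages therefore fall under the single case (iii).

**The inclusion can be strict for a fixed choice of distributions.** Let $Y=X_1\oplus X_2$ on bits, with $U$ and $B$ constant. Let $Q_1$ produce a fresh fair bit $A$, let $X_1=A$, and let $X_2$ be an independent fair bit. This choice is consistent, and
$$I_0=I_1=I_2=1,\qquad J=0,\qquad I(A;X_2|YBU\tilde S\tilde X_2)=1.$$
Theorem A allows only $R_1=0$, whereas Theorem B gives the whole triangle $R_1+R_2\le1$. I do not claim that the two unions over all consistent choices differ.
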